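# Exact Nodal Bogoliubov Quasiparticles in a Two-Dimensional Model of Projected Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite-range, number-conserving Hamiltonian in the Hilbert space of the two-dimensional $t$-$J$ model for which the picture of dressed Bogoliubov quasiparticles is exact. We prove that its ground state has $d_{x^2-y^2}$-wave off-diagonal long-range order and quantizes flux in units of $hc/2e$. In the thermodynamic limit its anomalous Green's function has a sharp pole at the nodal BCS energy $E_{\bf k}$, with residue $z_B\Delta_{\bf k}/2E_{\bf k}$ and $z_B$ known in closed form. The results hold over a continuous range of densities and at any ratio of gap to bandwidth.

---

A long-standing question in the theory of cuprate superconductors is whether strongly correlated electrons with short-range interactions support the nodal quasiparticles of BCS theory. Ohta, Shimozato, Eder, and Maekawa [1] computed anomalous Green's functions of 16- and 18-site $t$-$J$ clusters and fitted them to a renormalized $d$-wave BCS form. Variational studies support this picture [2], but the bulk ground state is still debated [3]. Exact results cover parts of it. Richardson models have infinite-range pairing [4]. Local parent Hamiltonians reproduce a BCS ground state but not its quasiparticle spectrum [5]. Models with pseudospin symmetry have exact excitations but a pair amplitude of constant modulus [6]. Reflection positivity proves pair order without determining the fermion spectrum [7]. To our knowledge, no finite-range, number-conserving electron model has been proved to have both pair order and nodal Bogoliubov poles.

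In this Letter, we give such a model and calculate its anomalous Green's function exactly. The construction uses three earlier ideas. Senthil and Fisher [8] described a $d$-wave superconductor as paired spinons plus condensed chargons in a $Z_2$ gauge field. Senthil and Motrunich [9] generated this field from Cooper pairs on bonds. Levin *et al.* [10] made such models exactly soluble for insulators, with the fluxes conserved as in Kitaev's model [11]. We realize the superconducting phase exactly, with projected electrons alone, and prove two bounds that select the ground-state sector although both spinons and chargons are gapless. Our Hamiltonian is a designed one, with many-electron terms and a $5\times5$ unit cell. We do not settle the question for the nearest-neighbor $t$-$J$ Hamiltonian.

The model is defined on a periodic square lattice with no doubly occupied sites. We divide it into $V=L^2$ cells of $5\times5$ sites, labeled by $i$, and write $c_{i\sigma}$ for the projected electron operator at the center of cell $i$. Let $b^\dagger_{{\bf r},{\bf r}'}$ create a singlet on two sites, with coordinates measured from the center. The other sites are grouped into *slots*, each of which may be empty or hold one prescribed pair:

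- The four neighbors of the center hold the pair $(b^\dagger_{(1,0),(-1,0)}+b^\dagger_{(0,1),(0,-1)})/\sqrt2$. The empty state, the two states with one electron at the center, and this pair with the center empty form the Fock space of canonical fermions $f_{i\sigma}$, with $n_i=\sum_\sigma f^\dagger_{i\sigma}f_{i\sigma}$.
- The two sites midway between adjacent centers $i,j$ hold $p_{ij}=0$ or $1$ singlet. Its sign is $\eta_{ij}=+1$ on $x$ links and $-1$ on $y$ links.
- The point-group orbits of $(\alpha,\alpha')=(1,1),(2,2),(1,2)$ each hold a $d$-wave pair proportional to $\sum_\pm[b^\dagger_{(\alpha,\pm\alpha'),(-\alpha,\pm\alpha')}-b^\dagger_{(\pm\alpha',\alpha),(\pm\alpha',-\alpha)}]$. They are filled in this order and form a reservoir of $m_i=0,1,2,3$ pairs.

In these states the number of electrons in cell $i$ is
$$Q_i=n_i+\sum_jp_{ij}+2m_i. \tag{1}$$
We call a cell *regular* if its center, its slots, and its four links are in the listed states and $Q_i=5+\nu_i$ with $\nu_i=0$ or $1$. The projectors $\Pi_i$ on regular cells commute with each other.

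Since $0\le n_i+\sum_jp_{ij}\le6$, every configuration of the $f$ fermions and of $p$ fixes exactly one regular value of $m_i$, and hence $\nu_i$. We therefore write operators in terms of $f$ and $p$ only, with the adjustment of $m$ understood. Let $X_{ij}$ flip $p_{ij}$. If $\beta_{ij}$ and $\beta_i$ remove a pair from a link and from a reservoir, then $f^\dagger_if_jX_{ij}$, for example, stands for $f^\dagger_if_j(\beta^\dagger_{ij}\beta_i+\beta_{ij}\beta^\dagger_j)$. The Hamiltonian is
$$
\begin{aligned}
H&=H_f+H_c+\frac K2\sum_\square\Big(1-\prod_{\langle ij\rangle\in\square}X_{ij}\Big)+U\sum_i(1-\Pi_i),\\
H_f&=-\sum_{\langle ij\rangle}X_{ij}\Big[t_{\rm eff}\sum_\sigma f^\dagger_{i\sigma}f_{j\sigma}+\frac{\Delta_d}2\eta_{ij}(f^\dagger_{i\uparrow}f^\dagger_{j\downarrow}+f^\dagger_{j\uparrow}f^\dagger_{i\downarrow})+{\rm H.c.}\Big]-\mu\sum_in_i,\\
H_c&=\frac\lambda2\sum_{\langle ij\rangle}(\nu_i-\nu_j)^2(1-X_{ij}).
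\end{aligned}\tag{2}
$$
Each term except the one proportional to $U$ is multiplied by the $\Pi_i$ of the cells it involves, so $H$ commutes with every $\Pi_i$.

Both $f_i$ and $X_{ij}$ flip $\nu_i$. Hence $H_f$ and the plaquette term conserve each $Q_i$, while $H_c$ moves one electron between cells. Thus $H$ conserves the electron number $N$. It is also invariant under spin rotations, time reversal, cell translations, and, as shown below, the point group.

We define
$$\xi_{\bf k}=-2t_{\rm eff}(\cos k_x+\cos k_y)-\mu,\qquad \Delta_{\bf k}=\Delta_d(\cos k_x-\cos k_y),\tag{3}$$
together with $E_{\bf k}=(\xi_{\bf k}^2+\Delta_{\bf k}^2)^{1/2}$, $\phi_{\bf k}=\Delta_{\bf k}/2E_{\bf k}$, and $u_{\bf k}^2=1-v_{\bf k}^2=(1+\xi_{\bf k}/E_{\bf k})/2$. We also set $n=2V^{-1}\sum_{\bf k}v_{\bf k}^2$ and $E_0=\sum_{\bf k}(\xi_{\bf k}-E_{\bf k})$. For ground states $\psi_N$ with even $N$, the anomalous Green's functions of Ref. [1] are
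$$
\begin{aligned}
G({\bf k},z)&=\langle\psi_{N+2}|c^\dagger_{{\bf k}\uparrow}(z-H+E_0)^{-1}c^\dagger_{-{\bf k}\downarrow}|\psi_N\rangle,\\
G({\bf k},{\bf k}',z)&=\langle\psi_N|c^\dagger_{-{\bf k}'\downarrow}c_{-{\bf k}\downarrow}(z-H+E_0)^{-1}c^\dagger_{{\bf k}'\uparrow}c_{{\bf k}\uparrow}|\psi_N\rangle\quad({\bf k}\ne{\bf k}').
\end{aligned}\tag{4}
$$
Their spectral functions are denoted by $F$.

Our results are as follows. Fix any $t_{\rm eff},\Delta_d,\lambda>0$ and $|\mu|<4t_{\rm eff}$. Put $N=5V+M$, and keep $\rho=M/V$ in a closed subinterval of $(0,1)$. Take $K$, and then $U$, above thresholds independent of $L$. Let $L$ be large, with no zero of $E_{\bf k}$ on the momentum grid.

**(i)** There is a $g>0$, independent of $L$, with the following property. Below $E_0+g$, the spectrum is exactly that of free quasiparticles of energy $E_{\bf k}$, whose number has the parity of $N$, plus that of a spin-$\frac12$ Heisenberg ferromagnet with $M$ up spins. For even $N$ the ground state is unique and has energy $E_0$.

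**(ii)** For even $N$, the ground-state energy as a function of the flux through the torus is $E_0+O(1/L)$ at multiples of $hc/2e$. At any other fixed flux it is higher by an amount bounded below uniformly in $L$.

**(iii)** As $L\to\infty$, at every ${\bf k}$ other than the nodes,
$$F({\bf k},\omega)\to z_B\frac{\Delta_{\bf k}}{2E_{\bf k}}\,\delta(\omega-E_{\bf k})+F_{\rm inc}({\bf k},\omega),\qquad z_B=\rho(1-\rho)\Big(1-\frac n2\Big)^2,\tag{5}$$
where $F_{\rm inc}$ contains no delta function. The single-particle spectral function has poles of weight $z_Bu_{\bf k}^2$ and $z_Bv_{\bf k}^2$ at $\pm E_{\bf k}$. An exact eigenstate at $E_{\bf k}+E_{{\bf k}'}$ contributes the weight $z_B^2\phi_{\bf k}\phi_{{\bf k}'}$ to $F({\bf k},{\bf k}',\omega)$.

**(iv)** The state $\psi_N$ has $d_{x^2-y^2}$-wave off-diagonal long-range order. Its eigenvalue under rotation by $\pi/2$ changes sign with each added pair.

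We first decompose the subspace in which all cells are regular. For link signs $s_{ij}=\pm1$, a fermion configuration $\{n\}$, and charges $\{\nu\}$, let
$$|n,\nu;s\rangle\propto\sum_p\prod_{\langle ij\rangle}s_{ij}^{\,p_{ij}}\,|n,p\rangle,\tag{6}$$
where $p$ runs over the solutions of $\sum_jp_{ij}\equiv n_i+\nu_i+1\pmod2$. Solutions exist precisely when $N_f=\sum_in_i$ has the parity of $N$. There are then $2^{V+1}$ of them, differing by closed loops. The $2^{V+1}$ gauge classes of $s$ are the characters of the group of loops. One representative of each class therefore gives an orthonormal basis.

In this basis $X_{ij}$ multiplies by $s_{ij}$ and flips $\nu_i$ and $\nu_j$. Each class is thus an invariant sector, in which
$$H=H_f(s)+\frac\lambda2\sum_{\langle ij\rangle}(1-T_{ij})+Kn_\square.\tag{7}$$
Here $H_f(s)$ is the quadratic Hamiltonian obtained by setting $X=s$, and it does not act on $\nu$. The operator $T_{ij}$ exchanges $\nu_i$ and $\nu_j$, with a factor $s_{ij}$ if they differ. The integer $n_\square$ counts the fluxes, i.e., the plaquettes with $\prod s=-1$. For $s=1$, Eq. (7) is the BCS Hamiltonian plus a decoupled ferromagnet. It remains to show that all other sectors lie higher.

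The first bound concerns the lowest energy $E_f(s)$ of $H_f(s)$:
$$E_f(s)\ge E_0-C_1(n_\square+1/L).\tag{8}$$
Here and below, $C_1$ and $C$ depend only on $t_{\rm eff}$, $\Delta_d$, and $\mu$. The bound is not immediate, because two distant fluxes are joined by a long string of reversed links. Lieb's flux theorem [12] does not apply at general $\mu$.

To prove Eq. (8), write $E_f(s)=-\mu V-\frac12{\rm Tr}|h_s|$, where $h_s$ is the $2V\times2V$ Nambu matrix. Its norm is at most $B=4t_{\rm eff}+|\mu|+2\Delta_d$. We bound $|x|$ from above by a polynomial.

Take the Jackson kernel ${\cal K}(y)\propto[\sin(ry/2)/\sin(y/2)]^6$, with integer $r$ and unit integral over $[-\pi,\pi]$. It is a trigonometric polynomial of degree less than $3r$, and ${\cal K}(y)\le Cr(1+r|y|)^{-6}$. For large $r$, $\zeta=\int{\cal K}(y)\cos y\,dy\ge\frac12$. Then
$$q(B\cos\theta)=\frac B\zeta\int{\cal K}(y)\,|\cos(\theta-y)|\,dy\tag{9}$$
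defines a polynomial $q(x)$ of degree less than $3r$.

Without the modulus, the right side of Eq. (9) would equal $x=B\cos\theta$. Hence $q(x)\ge|x|$, and the excess comes only from those $y$ for which $\cos(\theta-y)$ and $\cos\theta$ have opposite signs. For such $y$, both cosines are at most $|y|$ in modulus. Therefore
$$0\le q(x)-|x|\le4B\int_{|y|\ge|x|/B}|y|\,{\cal K}(y)\,dy\le\frac{C}{r(1+r|x|)^4}.\tag{10}$$

Suppose that the square of radius $3r$ around cell $i$ contains no flux and does not wrap around the torus. On this square $s$ is gauge equivalent to $1$. Hence $q(h_s)$ and $q(h_1)$ have the same trace ${\rm tr}_i$ over the two components at $i$, and
$${\rm tr}_i|h_s|\le{\rm tr}_i\,q(h_1)\le{\rm tr}_i|h_1|+\frac CV\sum_{\bf k}\frac1{r(1+rE_{\bf k})^4}\le{\rm tr}_i|h_1|+\frac C{r^3}.\tag{11}$$
The last step uses $r\le L$ and the fact that $E_{\bf k}$ is at least a constant times the distance to the four nodes. This holds because the Jacobian of $(\xi,\Delta)$ is proportional to $\sin k_x\sin k_y$, which is nonzero at the nodes.

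Let $d_i$ be the smaller of $L/2$ and the distance from $i$ to the nearest flux. Equation (11), with the trivial bound ${\rm tr}_i|h_s|\le2B$ for small $d_i$, gives ${\rm tr}_i|h_s|-{\rm tr}_i|h_1|\le C(1+d_i)^{-3}$. The sum over $i$ is at most $C(n_\square+1/L)$, which proves Eq. (8). If $n_\square=0$, the signs $s$ only shift the momentum grid. The roles of $s$ and $1$ can then be exchanged, so $E_f(s)=E_0+O(1/L)$.

The second bound concerns the chargons. Allow arbitrary phases in the $T_{ij}$, with total phase $\Theta$ around each row. Then
$$H_c\ge\frac\lambda{20}\sin^2\frac\Theta2\,\Big[2\rho(1-\rho)-\frac1L\Big].\tag{12}$$
We use a path argument of the kind known for exclusion processes [13]. For a normalized state $\psi$, let $e_{\rm row}$ and $e_{\rm col}$ be the sums of $\langle1-T_{ij}\rangle$ over a row and over a column. Each $T_{ij}$ is a unitary involution, so $\|(1-T_{ij})\psi\|^2=2\langle1-T_{ij}\rangle$.

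The exchange $T$ of the two ends of a path is a product of link exchanges, with each link used at most twice. Hence $\|(1-T)\psi\|\le2\sum\|(1-T_{ij})\psi\|$, summed along the path.

Let $Y_{ij}$ be the projector $(\nu_i-\nu_j)^2$. Two cells $i\ne j$ in one row are joined by two complementary paths. The corresponding exchanges $T'$ and $T''$ satisfy $\|(T'-T'')\psi\|=2|\sin(\Theta/2)|\,\|Y_{ij}\psi\|$. The Schwarz inequality then gives
$$|\sin(\Theta/2)|\,\|Y_{ij}\psi\|\le(2Le_{\rm row})^{1/2}.$$
For $l$ in the column of $i$, we have $Y_{lj}=TY_{ij}T$, where $T$ exchanges $i$ and $l$ along that column. Thus $\|Y_{lj}\psi\|\le\|Y_{ij}\psi\|+2(2Le_{\rm col})^{1/2}$, and
$$\sin^2(\Theta/2)\,\langle Y_{lj}\rangle\le10L\,\big(e_{{\rm row}(j)}+e_{{\rm col}(l)}\big).\tag{13}$$
Sum Eq. (13) over ordered pairs $l,j$ in different columns. The $Y_{lj}$ add up to at least $2M(V-M)-VL$. The right sides add up to at most $10V^2\sum_{\langle ij\rangle}\langle1-T_{ij}\rangle$. This proves Eq. (12).

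We can now compare the sectors, using $H_c\ge0$ and taking $K>2C_1$.

- If $n_\square\ge1$, Eq. (8) puts the energy at or above $E_0+K-2C_1$.
- If $n_\square=0$ but $s$ is not gauge equivalent to $1$, then $\Theta=\pi$ around the rows or the columns. By Eqs. (8) and (12), the energy exceeds $E_0+\lambda\rho(1-\rho)/20$ for large $L$.
- If a nonempty set $D$ of cells is irregular, $H$ acts as $U|D|$ plus the regular Hamiltonian with the terms touching $D$ deleted. These terms have total norm at most $C_2|D|$, with $C_2$ independent of $L$ and $U$. The regular Hamiltonian is at least $E_0-C_1$ for every $N$. The energy is therefore at least $E_0-C_1+(U-C_2)|D|$.

Taking $U>C_1+C_2$ proves (i). By increasing $\lambda$, $K$, and $U$, we can make $g$ exceed the whole quasiparticle band.

The ground state is $\psi_N=\Omega\otimes D_M$, where $\Omega$ is the BCS vacuum and $D_M$ is the equal superposition of all configurations with $\sum_i\nu_i=M$. The states $\gamma^\dagger_{{\bf k}\sigma}\Omega\otimes D_{M\pm1}$, with $\gamma^\dagger_{{\bf k}\sigma}$ the Bogoliubov operator, are exact eigenstates of energy $E_0+E_{\bf k}$. This is the structure that Ref. [1] assumed.

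An external flux $\Theta\hbar c/e$ attaches the phase $\Theta$ to each electron crossing a cut between cells. Only $H_c$ moves electrons between cells, so the first and third comparisons are unchanged. In the sectors with $n_\square=0$ the chargons see the phase $\Theta$ or $\Theta+\pi$. If $\Theta$ is a multiple of $\pi$, one such sector has zero chargon energy and $E_f=E_0+O(1/L)$. Otherwise Eq. (12) gives a finite cost in all of them. This proves (ii).

We next calculate the Green's functions. Let $S_i^+$ raise $\nu_i$. Between regular states the physical electron operator is
$$c^\dagger_{i\sigma}=S_i^+f^\dagger_{i\sigma}(1-f^\dagger_{i,-\sigma}f_{i,-\sigma})=S_i^+\big(\kappa f^\dagger_{i\sigma}-{:}f^\dagger_{i\sigma}f^\dagger_{i,-\sigma}f_{i,-\sigma}{:}\big),\qquad\kappa=1-\frac n2.\tag{14}$$
The colons denote Wick ordering with respect to $\Omega$. The on-site pair contraction vanishes because $\sum_{\bf k}\phi_{\bf k}=0$. The first term in the last parentheses creates one quasiparticle, and the second creates exactly three.

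The operator $c^\dagger_{i\sigma}$ can also make cell $i$ irregular. The cell is then frozen under $H$, and a second creation operator cannot restore it. Such states do not contribute to $G({\bf k},z)$.

Since $H_c$ commutes with $\sum_iS_i^+$, the state $S^+_{\bf q}D_M$ is an exact eigenstate with energy $\epsilon_{\bf q}=\lambda(2-\cos q_x-\cos q_y)$. Counting configurations gives
$$\langle D_{M+2}|S_i^+S_j^+|D_M\rangle=w(1-\delta_{ij}),\qquad w=\frac{[(M+1)(M+2)(V-M)(V-M-1)]^{1/2}}{V(V-1)}.$$
The chargon spectral weight at momentum ${\bf q}$ is therefore $w(V\delta_{{\bf q}0}-1)$. Convolving it with the fermion part, we obtain at finite $L$
$$F({\bf k},\omega)=w\kappa^2\Big[\Big(1-\frac1V\Big)\phi_{\bf k}\,\delta(\omega-E_{\bf k})-\frac1V\sum_{{\bf q}\ne0}\phi_{{\bf k}-{\bf q}}\,\delta(\omega-E_{{\bf k}-{\bf q}}-\epsilon_{\bf q})\Big]+F_3({\bf k},\omega).\tag{15}$$
Here $F_3$ is the same expression with $\kappa^2\phi_{\bf p}\delta(\omega-E_{\bf p})$ replaced by a three-quasiparticle sum. That sum is $V^{-2}\sum_{{\bf p}_1+{\bf p}_2+{\bf p}_3={\bf p}}\delta(\omega-E_{{\bf p}_1}-E_{{\bf p}_2}-E_{{\bf p}_3})$, weighted by bounded polynomials in $\phi$, $u^2$, and $v^2$.

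As $L\to\infty$, $w\kappa^2\to z_B$, and every term but the first becomes a momentum integral with a bounded density. The energy in each integral is real analytic on a connected open set of full measure. It is not constant, because it has conical points at the nodes. Its level sets thus have measure zero, and no further delta function survives. This proves Eq. (5).

The other spectra follow from Eq. (14) as well. The overlap of $c^\dagger_{{\bf k}\sigma}\psi_N$ with $\gamma^\dagger_{{\bf k}\sigma}\Omega\otimes D_{M+1}$ has modulus $\kappa|u_{\bf k}|[(M+1)(V-M)]^{1/2}/V$. This gives the inverse-photoemission weight $z_Bu_{\bf k}^2$, and electron removal likewise gives $z_Bv_{\bf k}^2$. The remaining weight lies in continua as above, or in irregular states at $|\omega|\ge g$.

For $G({\bf k},{\bf k}',z)$, consider the eigenstate $\gamma^\dagger_{{\bf k}'\uparrow}\gamma^\dagger_{-{\bf k}\downarrow}\Omega\otimes D_M$. For $i\ne j$ the chargon factor in $c^\dagger_ic_j$ is $M(V-M)/[V(V-1)]$. The terms with $i=j$, and those containing a cubic operator of Eq. (14), contribute $O(1/V)$ to the matrix element. The linear terms give the weight $z_B^2\phi_{\bf k}\phi_{{\bf k}'}$ in the limit. This completes (iii).

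The pair order can also be evaluated in closed form. On an $x$ link let $\chi=\langle f^\dagger_{i\sigma}f_{j\sigma}\rangle$ and
$$a=\langle f^\dagger_{i\uparrow}f^\dagger_{j\downarrow}\rangle=\frac1V\sum_{\bf k}\frac{\Delta_d(\cos k_x-\cos k_y)^2}{4E_{\bf k}},$$
which has a positive limit. By Wick's theorem the two cubic operators of Eq. (14) contract to $a(a^2+\chi^2)$. For nearest-neighbor cells, therefore,
$$\langle\psi_{N+2}|c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}|\psi_N\rangle=\eta_{ij}\,w\,a\,(\kappa^2+a^2+\chi^2).\tag{16}$$
For the $d$-wave operator $P^\dagger=\sum_{\langle ij\rangle}\eta_{ij}(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+c^\dagger_{j\uparrow}c^\dagger_{i\downarrow})$, the Schwarz inequality yields
$$\liminf_{L\to\infty}V^{-2}\langle\psi_N|PP^\dagger|\psi_N\rangle\ge16z_B^2a^2>0.\tag{17}$$

Every link pair and reservoir pair changes sign under rotation by $\pi/2$, and there are $(N-N_f)/2$ such pairs. The rotation therefore acts as $R_0\,{\rm i}^{N-N_f}$, where $R_0$ only permutes cell and link labels. Each of the two factors reverses the sign of $\Delta_d$ in Eq. (2), so $H$ is invariant. The reflections about the axes leave all slot states unchanged and also preserve $H$. The operator $R_0\,{\rm i}^{-N_f}$ multiplies $\Omega$ by a phase independent of $N$ and leaves $D_M$ unchanged. The rotation eigenvalue of $\psi_N$ is thus proportional to ${\rm i}^N$. This proves (iv) and reproduces, at every large size, the alternation found on clusters in Ref. [1].

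The quadratic mode $\epsilon_{\bf q}$ and the degeneracy in $N$ are special to the isotropic $H_c$, but the quasiparticle poles are not. Replace $1-X_{ij}$ by $-X_{ij}$ in $H_c$, which gives the XY model, and take $L$ even. Give $H_f$ the periodic or antiperiodic boundary conditions that minimize its energy. Replacing amplitudes by their moduli shows that no $s$ lowers the chargon energy. Equation (8) and the bound for irregular cells then place an overall ground state $\Omega\otimes\Phi$ in the sector $s=1$, for large $K$ and $U$.

The XY ground state $\Phi$ has $M=V/2$ [14], and $\|S^\pm_{{\bf q}=0}\Phi\|^2\ge\rho_0V$ with $\rho_0>0$ independent of large $L$ [15]. The double commutator $[S_0^-,[H_c,S_0^+]]$ is bounded uniformly in $L$, so $S_0^\pm\Phi$ has mean excitation energy $O(1/V)$. By Eq. (14), the limiting single-particle spectrum keeps delta peaks at $\pm E_{\bf k}$, with weights at least $\rho_0\kappa^2u_{\bf k}^2$ and $\rho_0\kappa^2v_{\bf k}^2$.

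In summary, the description that Ref. [1] inferred from small clusters holds exactly in the thermodynamic limit of a finite-range, number-conserving model of projected electrons. The model has $d_{x^2-y^2}$-wave long-range order, $hc/2e$ flux quantization, and sharp nodal Bogoliubov poles with $z_B=\rho(1-\rho)(1-n/2)^2$. Because $\Delta_d/t_{\rm eff}$ may be arbitrarily small, the solution includes the regime of overlapping Cooper pairs. The gap $\Delta_d$ is a parameter of the model, and its value in the nearest-neighbor $t$-$J$ model remains an open problem.

---

[1] Y. Ohta, T. Shimozato, R. Eder, and S. Maekawa, Phys. Rev. Lett. **73**, 324 (1994).

[2] S. Yunoki, Phys. Rev. B **74**, 180504 (2006); S. Bieri and D. Ivanov, arXiv:cond-mat/0608047.

[3] P. Corboz, T. M. Rice, and M. Troyer, Phys. Rev. Lett. **113**, 046402 (2014); G. Yu and Z. Zhu, arXiv:2609.37191.

[4] J. Dukelsky, S. Pittel, and G. Sierra, Rev. Mod. Phys. **76**, 643 (2004).

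[5] Z. Wang, Y. Xu, H. Pu, and K. R. A. Hazzard, Phys. Rev. B **96**, 115110 (2017).

[6] F. H. L. Essler, V. E. Korepin, and K. Schoutens, Phys. Rev. Lett. **68**, 2960 (1992); J. Herzog-Arbeitman, A. Chew, K.-E. Huhtinen, P. Törmä, and B. A. Bernevig, arXiv:2209.00007.

[7] T. Koma, arXiv:2201.13135.

[8] T. Senthil and M. P. A. Fisher, Phys. Rev. B **62**, 7850 (2000).

[9] T. Senthil and O. Motrunich, Phys. Rev. B **66**, 205104 (2002).

[10] M. Levin, F. J. Burnell, M. Koch-Janusz, and A. Stern, Phys. Rev. B **84**, 235145 (2011).

[11] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006).

[12] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[13] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[14] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[15] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).
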